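\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dirE}{\vec{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\indeg}{indeg}

\title{Circulations and the growth rate of universal covering trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth rate $\rho$ of the universal cover of a graph is at least $\Lambda$, the exponential of the entropy rate of its non-backtracking random walk. Eisner and Hoory characterized the case of equality, both by a condition on suspended paths and by a condition on cycles. We give a short proof of their theorem directly from the definitions. If $\rho=\Lambda$ then the walk maximizes entropy, so the derivative of the entropy vanishes in every direction. In the direction that goes along a suspended path and back, this is exactly the suspended path condition. The proof uses no eigenvalues and does not need the walk to be irreducible.
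\end{abstract}

\section{Introduction}

\subsection{The Two Parameters}

Throughout, $G=(V,E)$ is a finite connected graph in which every degree is at least two and some degree is at least three. We compare two measures of how fast non-backtracking walks in $G$ branch:
\begin{itemize}
\item $\rho$ is the exponential growth rate of the number of such walks, or equivalently of balls in the universal covering tree.
\item $\Lambda$ is the geometric mean, over all directed edges, of the number of ways to continue the edge without backtracking.
\end{itemize}
The argument of Alon, Hoory and Linial~\cite{AHL} gives $\rho\ge\Lambda$. Eisner and Hoory~\cite{EH} proved that $\rho=\Lambda$ if and only if
\[
(\deg(u)-1)(\deg(v)-1)=\Lambda^{2|P|}
\]
for each path $P$ whose ends $u,v$ have degree at least three and whose inner vertices have degree two. They also gave an equivalent condition on cycles. The full statement is Theorem~\ref{thm:main} below.

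\subsection{Some Background}

The hard direction is the necessity of these conditions. In~\cite{EH}, $\rho$ is identified with the Perron eigenvalue of the non-backtracking matrix, which is first shown to be irreducible. That matrix is interpolated with the transition matrix of the non-backtracking random walk (NBRW). Nussbaum's theorem~\cite{Nussbaum} on equality in the log-convexity of the spectral radius then supplies a potential function, from which the conditions are derived.

The closest earlier result concerns metric graphs. Lim~\cite{Lim} showed that, on a graph of minimal degree at least three, the unique metric of given total length with least volume entropy has edge lengths proportional to $\log[(\deg(u)-1)(\deg(v)-1)]$; see also Kapovich and Nagnibeda~\cite{KN}. After suppressing the vertices of degree two, her theorem yields the characterization by paths. This route is shorter than that of~\cite{EH}, but it also starts from irreducibility and the Perron--Frobenius theorem. The equality case of the inequality of the means is then applied to the resulting positive eigenvector. Recently, Sabourau~\cite{Sabourau} gave an elementary proof of a related statement: for a given cyclomatic number, the least volume entropy is attained by a trivalent graph with equal edge lengths.

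\subsection{Our Proof}

We do not construct an eigenvector or a potential. The inequality $\rho\ge\Lambda$ belongs to a classical family of inequalities, one for each stationary Markov chain on the directed edges. If it is tight, we may differentiate within the family. The only obstacle is that going along a suspended path and back involves two forbidden U-turns. We overcome it by writing a U-turn as a signed sum of three permitted turns.

Thus irreducibility, Perron--Frobenius theory and the analysis of an equality case are all replaced by one derivative. Apart from the existence of the limit defining $\rho$, we use only the concavity of the logarithm and the vanishing of a derivative at an interior minimum.

Section~\ref{sec:prelim} sets up the notation and proves the family of inequalities. Section~\ref{sec:main} proves the theorem. Section~\ref{sec:obs}, which is not needed for the proof, shows that the same perturbation gives a quantitative version.

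\section{Preliminaries}\label{sec:prelim}

\subsection{Non-Backtracking Walks and the Parameter $\Lambda$}

We keep the notation of~\cite{EH}. The set of directed edges is $\dirE$, and we put $m=|\dirE|$. An edge $e\in\dirE$ has a tail $t(e)$, a head $h(e)$ and a reverse $e'$. The degree of $v$ is the number of directed edges leaving $v$. Multiple edges and loops are permitted, including half-loops, for which $e'=e$.

A pair $(e,f)$ is a \emph{transition}, written $e\to f$, if $h(e)=t(f)$ and $f\ne e'$. There are $\outdeg(e)=\deg(h(e))-1$ transitions out of $e$, and $\indeg(e)=\deg(t(e))-1$ transitions into $e$. If $e\to f$, then $f'\to e'$ and $\outdeg(e)=\indeg(f)$. We set
\[
\Lambda=\prod_{e\in\dirE}\outdeg(e)^{1/m}=\prod_{v\in V}(\deg(v)-1)^{\deg(v)/m}.
\]

\subsection{The Growth Rate $\rho$}

Let $\Omega_\ell$ be the set of walks $e_0\to e_1\to\dots\to e_\ell$, and let $N_\ell(e)\ge1$ count those with $e_0=e$. Then
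\begin{equation}\label{eq:rec}
N_0(e)=1,\qquad N_{\ell+1}(e)=\sum_{f:\,e\to f}N_\ell(f).
\end{equation}
Since $|\Omega_{k+\ell}|\le|\Omega_k|\,|\Omega_\ell|$, we may define
\[
\rho=\lim_{\ell\to\infty}|\Omega_\ell|^{1/\ell}.
\]
This is also the growth rate of balls in the universal cover. Indeed, fix one lift of each vertex of $G$. The spheres of radius $\ell+1$ about these lifts have total size $|\Omega_\ell|$, so the corresponding balls have total size between $|\Omega_\ell|$ and $(\ell+2)|\Omega_\ell|$. A change of center is absorbed by adding a constant to the radius, so the balls about any one center grow at rate $\rho$.

\subsection{Circulations and the Inequality $\rho\ge\Lambda$}

\begin{definition}
A {\bf circulation} is a real $\dirE\times\dirE$ matrix $w$, vanishing outside the transitions, in which row $e$ and column $e$ have the same sum for every $e$. This sum is denoted by $w(e)$. The circulation is {\bf positive} if $w(e,f)>0$ whenever $e\to f$, and in that case we put
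\[
\Phi(w)=\sum_{e\to f}w(e,f)\log\frac{\rho\,w(e,f)}{w(e)}.
\]
\end{definition}

The following lemma says that no stationary Markov chain on these walks has entropy rate above $\log\rho$. It goes back to Shannon~\cite{Shannon} and Parry~\cite{Parry}, as does the idea of maximizing entropy over such chains.

\begin{lemma}\label{lem:entropy}
Every positive circulation $w$ has $\Phi(w)\ge0$.
\end{lemma}

\begin{proof}
Let $p(e,f)=w(e,f)/w(e)$, so that each row of $p$ sums to one. By~\eqref{eq:rec} and the concavity of the logarithm,
\[
\log N_{\ell+1}(e)\ge\sum_{f:\,e\to f}p(e,f)\log\frac{N_\ell(f)}{p(e,f)}.
\]
Multiply by $w(e)$ and sum over $e$. As column $f$ of $w$ sums to $w(f)$, we get $L_{\ell+1}\ge L_\ell+H$, where
\[
L_\ell=\sum_e w(e)\log N_\ell(e),\qquad H=-\sum_{e\to f}w(e,f)\log p(e,f).
\]
Since $L_0=0$, it follows that $\ell H\le L_\ell\le\sum_e w(e)\log|\Omega_\ell|$. Dividing by $\ell$ and letting $\ell\to\infty$ gives $H\le\sum_e w(e)\log\rho$, which is the claim.
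\end{proof}

Let $\pi$ be the transition matrix of the NBRW:
\[
\pi(e,f)=\frac1{\outdeg(e)}=\frac1{\indeg(f)}\qquad\text{for }e\to f.
\]
All its rows and columns sum to one, so it is a positive circulation with $\pi(e)=1$. Hence $\Phi(\pi)=\sum_e\log(\rho/\outdeg(e))$, and we recover the bound of~\cite{AHL}.

\begin{corollary}\label{cor:lower}
$\Phi(\pi)=m\log(\rho/\Lambda)$. In particular, $\rho\ge\Lambda$.
\end{corollary}

\section{The Main Theorem}\label{sec:main}

A \emph{suspended path} of length $|P|=k\ge1$ is a walk $P=(e_0\to\dots\to e_{k-1})$ whose end vertices $t(e_0)$ and $h(e_{k-1})$ have degree at least three, and whose inner vertices have degree two. The ends may coincide. We write $\indeg(P)=\indeg(e_0)$ and $\outdeg(P)=\outdeg(e_{k-1})$. A \emph{non-backtracking cycle} of length $k\ge1$ is a sequence $(e_0,\dots,e_{k-1})$, with repetitions allowed, such that $e_0\to\dots\to e_{k-1}\to e_0$.

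\begin{theorem}[Eisner and Hoory~\cite{EH}]\label{thm:main}
Let $G$ be a finite connected graph with minimal degree at least two and maximal degree at least three. Then these statements are equivalent:
\begin{enumerate}
\item $\rho=\Lambda$.
\item The {\bf suspended path condition}: every suspended path $P$ has
\[
\indeg(P)\outdeg(P)=\Lambda^{2|P|}.
\]
\item The {\bf cycle condition}: every non-backtracking cycle $(e_0,\dots,e_{k-1})$ has
\[
\prod_{j=0}^{k-1}\outdeg(e_j)=\Lambda^k.
\]
\end{enumerate}
\end{theorem}

Subsection~\ref{sec:suff} proves $2\Rightarrow3\Rightarrow1$. As in~\cite{EH}, it bounds the product of the out-degrees along a walk. We erase cycles from the walk instead of closing it up, which avoids irreducibility. Subsection~\ref{sec:nec} contains the main step, $1\Rightarrow2$.

\subsection{Sufficiency: from paths to cycles to $\rho=\Lambda$}\label{sec:suff}

\begin{lemma}\label{lem:23}
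The suspended path condition implies the cycle condition.
\end{lemma}

\begin{proof}
A non-backtracking cycle $C=(e_0,\dots,e_{k-1})$ visits a vertex of degree at least three. Otherwise the only edges leaving $t(e_j)$ would be $e_j$ and $e_{j-1}'$, so by connectivity $C$ would visit all of $V$, and all degrees would be two. Cut $C$ at every such visit. This gives suspended paths $P_1,\dots,P_s$ with $\outdeg(P_i)=\indeg(P_{i+1})$ cyclically, and therefore
\[
\prod_{j=0}^{k-1}\outdeg(e_j)=\prod_{i=1}^s\outdeg(P_i)=\prod_{i=1}^s\sqrt{\indeg(P_i)\outdeg(P_i)}=\Lambda^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:31}
The cycle condition implies $\rho=\Lambda$.
\end{lemma}

\begin{proof}
The sum in~\eqref{eq:rec} is at most $\outdeg(e)$ times its largest term. Applying this $\ell$ times, starting from any edge $e_0$, produces a walk $e_0\to\dots\to e_\ell$ with
\[
\frac{N_\ell(e_0)}{\Lambda^\ell}\le\prod_{i=0}^{\ell-1}\frac{\outdeg(e_i)}{\Lambda}.
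\]
If $e_i=e_j$ for some $i<j$, erase the cycle $(e_i,\dots,e_{j-1})$. What remains is a walk, and by the cycle condition the product is unchanged. Once no edge is repeated, fewer than $m$ factors are left, each at most the maximal degree $\Delta$. Thus $|\Omega_\ell|\le m\Delta^m\Lambda^\ell$, and $\rho\le\Lambda$. Corollary~\ref{cor:lower} gives equality.
\end{proof}

\subsection{Necessity: differentiating along a suspended path}\label{sec:nec}

\begin{lemma}\label{lem:12}
If $\rho=\Lambda$ then the suspended path condition holds.
\end{lemma}

\begin{proof}
Let $\delta$ be any circulation, with entries of either sign. For small $|\eps|$ the circulation $w=\pi+\eps\delta$ is positive. By Lemma~\ref{lem:entropy} and Corollary~\ref{cor:lower},
\[
\Phi(w)=\sum_{e\to f}w(e,f)\log\bigl(\rho\,w(e,f)\bigr)-\sum_e w(e)\log w(e)
\]
is non-negative and vanishes at $\eps=0$. So its derivative at $\eps=0$ is zero:
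\begin{equation}\label{eq:crit}
0=\sum_{e\to f}\delta(e,f)\Bigl(\log\frac{\rho}{\outdeg(e)}+1\Bigr)-\sum_e\delta(e)
=\sum_e\delta(e)\log\frac{\Lambda}{\outdeg(e)}.
\end{equation}

Given a suspended path $P=(e_0,\dots,e_{k-1})$, consider the round trip
\[
R=(e_0,\dots,e_{k-1},e_{k-1}',\dots,e_0').
\]
Let $[e,f]$ be the matrix with a one in position $(e,f)$ and zeros elsewhere. Add up $[e,f]$ over the $2k$ cyclically consecutive pairs of $R$. In the resulting matrix, both row $e$ and column $e$ sum to the number of occurrences of $e$ in $R$.

All these pairs are transitions, except for the two U-turns at the ends of $P$. Each U-turn has the form $(a',a)$, where $a$ leaves a vertex of degree at least three. Choose two further edges $b,c$ leaving that vertex, and replace the term
\[
[a',a]\qquad\text{by}\qquad[a',b]-[c',b]+[c',a].
\]
No row sum or column sum changes, and the three new pairs are transitions because $a,b,c$ are distinct. After both replacements we have a circulation $\delta$ in which $\delta(e)$ counts the occurrences of $e$ in $R$.

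All terms of $R$ have out-degree one, except for $e_{k-1}$ and $e_0'$, whose out-degrees are $\outdeg(P)$ and $\indeg(P)$. Hence~\eqref{eq:crit} reads
\[
0=2k\log\Lambda-\log\outdeg(P)-\log\indeg(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:12}, \ref{lem:23} and~\ref{lem:31} give $1\Rightarrow2\Rightarrow3\Rightarrow1$.
\end{proof}

\section{An Observation on Near Equality}\label{sec:obs}

The first open question in~\cite{EH} asks whether a graph with $\rho$ close to $\Lambda$ must nearly satisfy the suspended path condition. Perturbing along all suspended paths at once shows that it does so on average. Put
\[
g(P)=\bigl(\indeg(P)\outdeg(P)\bigr)^{1/(2|P|)}.
\]
Since every non-backtracking cycle meets a vertex of degree at least three, each directed edge extends to a unique suspended path. The weights $|P|/m$ below therefore sum to one.

\begin{proposition}
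If $\eta=\log(\rho/\Lambda)$ satisfies $0<\eta<1$, then
\[
D:=\sum_P\frac{|P|}{m}\,\Bigl|\log\frac{g(P)}{\rho}\Bigr|\le6\sqrt\eta .
\]
\end{proposition}

\begin{proof}
For $e$ on $P$, let $\sigma(e)\in\{-1,0,1\}$ be the sign of $\log(g(P)/\rho)$, so that $\sigma(e')=\sigma(e)$. Let $a\ne b$ leave a vertex of degree $d$. If $d=2$, set $\delta(a',b)=\sigma(a)=\sigma(b)$. Otherwise set
\[
\delta(a',b)=\frac{\sigma(a)+\sigma(b)-\bar\sigma_{ab}}{d-1},
\]
where $\bar\sigma_{ab}$ is the mean of $\sigma$ over the other $d-2$ edges leaving that vertex. Summing over $b$ gives $\sigma(a)$, and summing over $a$ gives $\sigma(b)$. So $\delta$ is a circulation with $\delta(e)=\sigma(e)$, and $|\delta|\le3\pi$ entrywise. For $\eps=\sqrt\eta/3$ the circulation $w=\pi+\eps\delta$ is positive, and
\[
\Phi(w)=\sum_e w(e)\log\frac{\rho}{\outdeg(e)}+\sum_{e\to f}w(e,f)\log\frac{w(e,f)}{\pi(e,f)}-\sum_e w(e)\log w(e).
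\]
Averaging each path with its reverse shows that the first sum equals $m\eta-\eps mD$. By $\log x\le x-1$ and $x\log x\ge x-1$, the other two terms contribute at most
\[
\sum_{e\to f}\frac{(w(e,f)-\pi(e,f))^2}{\pi(e,f)}\le9\eps^2m.
\]
Lemma~\ref{lem:entropy} now gives $D\le\eta/\eps+9\eps=6\sqrt\eta$.
\end{proof}

\end{document}
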